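\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ii}{{\rm i}}
\newcommand{\oo}{{\rm o}}
\newcommand{\OO}{{\rm O}}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\re}{Re}

\title{\Large Selberg's Central Limit Theorem in High Dimension\\ and Extreme Values on the Critical Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare $\log|\zeta(1/2+\ii\tau+\ii h)|$, for $\tau$ uniform on $[T,2T]$, with a Gaussian field at as many as $(\log T)^{\oo(1)}$ separated shifts $h$ simultaneously. For arbitrary thresholds, the probability that at least $m$ of them are exceeded is asymptotic to its Gaussian value, provided this value is at least $(\log T)^{-\oo(1)}$. The result is unconditional, and its range is expected to be best possible. The case of one shift is the recent theorem of Hagen and Heap. We deduce limit laws for extreme values on the critical line itself. The maximum over a grid of $(\log T)^{\oo(1)}$ points in a unit interval is asymptotically Gumbel. Over suitable Cantor sets, the maximum has a logarithmic correction and a randomly shifted Gumbel law of the kind predicted by Fyodorov, Hiary and Keating. The proof extends the multiscale scheme used by Arguin and Bailey, and needs no moment of zeta beyond the second.
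\end{abstract}

\section{Introduction}
\subsection{Main Result}

Let $\tau$ be uniform on $[T,2T]$ and put $t=\log\log T$. By Selberg's Central Limit Theorem \cite{sel46,radsou17}, $\log|\zeta(1/2+\ii\tau)|$ is asymptotically normal with mean $0$ and variance $t/2$. Bourgade \cite{bou10} found the joint law at a fixed number of shifts. It is described by the Gaussian field
\begin{equation}\label{eqn: G}
G_h=\sum_{p\le T}\re\frac{g_p}{p^{1/2+\ii h}},\qquad
\EE[G_hG_{h'}]=\frac12\sum_{p\le T}\frac{\cos((h-h')\log p)}{p},
\end{equation}
where the $g_p$ are independent complex Gaussians with $\EE|g_p|^2=1$. Questions about extreme values ask for more: the number of shifts grows with $T$, and each shift contributes through a rare event. We show that the Gaussian description remains asymptotically exact in this setting. For a finite set $\HH$ of shifts and thresholds $u\in\R^{\HH}$, let
\[
\NN_\zeta=\#\{h\in\HH:\log|\zeta(1/2+\ii\tau+\ii h)|>u_h\},\qquad
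\NN_G=\#\{h\in\HH:G_h>u_h\}.
\]

\begin{thm}\label{thm: main}
Let $K=K(T)\ge t$ and $0<r=r(T)\le t/4$ satisfy $\log K=\oo(r)$. Let $\HH\subset[0,T]$ consist of at most $K$ points, at mutual distances at least $e^r/\log T$. For each fixed integer $m\ge1$, as $T\to\infty$,
\[
\PP(\NN_\zeta\ge m)=(1+\oo(1))\,\PM(\NN_G\ge m)+\OO(1/K),
\]
uniformly in $\HH$ and in $u\in\R^{\HH}$.
\end{thm}

For instance, any $K=(\log T)^{\oo(1)}$ with $K\ge t$ is admissible if the shifts are $(\log T)^{-1+\delta}$ apart for some fixed $\delta>0$. Such shifts can be strongly correlated. With $m=1$, the theorem shows that the joint distribution function of up to $K$ values of $\log|\zeta|$ is uniformly close to the Gaussian one. As $K$ may exceed $|\HH|$, it also gives asymptotics for rare events.

Much is known for one shift. Radziwi{\l}{\l} \cite{rad11} proved that $\PP(\log|\zeta(1/2+\ii\tau)|>u)$ is asymptotically Gaussian for $0\le u\le t^{3/5-\varepsilon}$; see also Inoue \cite{ino19}. He conjectured that this persists for $u=\oo(t)$, and that for $u\sim\alpha t$ the Gaussian tail must be multiplied by the Keating--Snaith constant \cite{keasna00} of the $2\alpha$-th moment. In the second regime, Arguin and Bailey \cite{argbai23} obtained an upper bound of the right order for $0<\alpha<2$. The matching lower bound is due to Arguin and Creighton \cite{argcre26}, and larger $\alpha$ are treated under the Riemann hypothesis in \cite{argbairob26}. The conjecture for $u=\oo(t)$ was recently proved by Hagen and Heap \cite{haghea26}. Their theorem is the closest earlier result. It is the case $\HH=\{0\}$, $K=te^{2u^2/t}$, $r=t/4$ of Theorem~\ref{thm: main}.

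Radziwi{\l}{\l}'s conjecture for $u\sim\alpha t$ implies that the conclusion of Theorem~\ref{thm: main} fails for $K=(\log T)^\theta$ with any fixed $\theta>0$, even for one shift. In this sense the range of $K$ should be optimal. We do not prove that conjecture, nor the Fyodorov--Hiary--Keating conjecture for a full interval. Section~\ref{sect: relation} explains where the method stops.

The proof is in Section~\ref{sect: proof}. The main difficulty is that $\log|\zeta|$ is not known to be close enough to a sum over primes at all the shifts at once. An error with exponential tails can reach $\log K$ somewhere in $\HH$, while the maximum may fluctuate by only $\sqrt{t/\log K}$. A uniform approximation therefore stops near $\log K=t^{1/3}$. Instead, we condition on the whole vector, indexed by $\HH$, of sums over the primes with $\log\log p\le t-r$. We show that the exceedances are then asymptotically independent, in the sense of factorial moments. Each factorial moment involves boundedly many shifts. At those shifts we reveal the remaining primes layer by layer, keeping all errors relative to the probability of what has already been revealed.

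Several ingredients are borrowed. The splitting of the primes goes back to \cite{rad11,har13}. Localizing the partial sums by Dirichlet polynomials, and inserting these in a twisted moment, is the scheme of Arguin, Bourgade and Radziwi{\l}{\l} \cite{abr20} as adapted in \cite{argbai23}. Mollification to the right of the line follows \cite{radsou17}, and the use of subharmonicity to return to the line follows \cite{haghea26}. The last step is Lindeberg's replacement argument, with derivative bounds in the spirit of high-dimensional Gaussian approximation \cite{cck13,fankoi21}.

\subsection{Applications}

Fyodorov, Hiary and Keating \cite{fhk12} conjectured that the maximum of $\log|\zeta|$ on a random interval of bounded length, centered by $t-\frac34\log t$, converges to a randomly shifted Gumbel variable. Tightness was proved in \cite{abr20,abr23}, and convergence is open; see the discussion in \cite{lnpz26}. To the right of the critical line, Ouimet \cite{oui26} has obtained a Gumbel law on intervals of growing length. Theorem~\ref{thm: main} gives limit laws on the line for discrete subsets of the interval. We begin with a grid.

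\begin{cor}\label{cor: grid}
Let $n\to\infty$ with $n=(\log T)^{\oo(1)}$. For every $x\in\R$,
\[
\PP\left(\max_{1\le i\le n}\log\big|\zeta\big(\tfrac12+\ii\tau+\ii\tfrac in\big)\big|
\le\sqrt{t\log n}+\sqrt{\frac{t}{\log n}}\Big(\frac x2-\frac{\log(4\pi\log n)}{4}\Big)\right)\longrightarrow e^{-e^{-x}}.
\]
\end{cor}

On such a grid, the correlations are too weak to affect the limit. They do affect it if the points are spread over all scales. Consider the set of $2^n$ points
\[
\mathcal C_n=\Big\{\sum_{i=1}^n\epsilon_i(\log T)^{-(i-1)/n}:\ \epsilon_i\in\{0,1\}\Big\}.
\]
Let $\beta=\sqrt{2\log2}$, and let $\mathcal Z>0$ be the limit of the derivative martingale of the binary branching random walk with standard Gaussian steps.

\begin{cor}\label{cor: cantor}
There is a constant $c>0$ such that, if $n\to\infty$ and $n=\oo(\sqrt t)$, then for every $x\in\R$,
\[
\PP\left(\max_{h\in\mathcal C_n}\log|\zeta(\tfrac12+\ii\tau+\ii h)|
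\le\sqrt{\frac t{2n}}\Big(\beta n-\frac{3}{2\beta}\log n+x\Big)\right)
\longrightarrow\EE\big[\exp(-c\mathcal Ze^{-\beta x})\big].
\]
\end{cor}

The value $n=t/\log2$ lies outside this range. There $\mathcal C_n$ would be a grid of mesh $2/\log T$ in $[0,2]$, and the centering would be $t-\frac34\log t+\OO(1)$, as in \cite{fhk12}.

\medskip
\noindent{\bf Notation.}
We use $\PP,\E$ for $\tau$ and for auxiliary randomness attached to it. We use $\PM,\EE$ for Gaussian variables and for the random model, in which the numbers $p^{-\ii\tau}$ are replaced by independent variables $\omega_p$, uniform on the unit circle. A function of $(\omega_p)$ that appears under $\E$ is evaluated at $\omega_p=p^{-\ii\tau}$. Norms $\|\cdot\|_q$ refer to the model, and $\omega(a)$ is the completely multiplicative extension of $\omega_p$. Inequalities between vectors hold coordinatewise. The letter $C$ denotes a constant that may change from line to line.

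\section{Proof of Theorem \ref{thm: main}}\label{sect: proof}

Let $\Psi(v)$ be the probability that a centered Gaussian of variance $r/2$ exceeds $v$. Set
\[
V=3\sqrt{r\log K},\qquad \kappa=V/r.
\]
Then $\kappa\to0$ and $\Psi(V)\le K^{-9}$. Since $-\Psi'(v)/\Psi(v)\ll(\sqrt r+v^+)/r$, we have
\begin{equation}\label{eqn: lipschitz}
|\log\Psi(v)-\log\Psi(v')|\ll\kappa|v-v'|,\qquad v,v'\le3V.
\end{equation}
Let $\upsilon$ be uniform on $[0,1]$ and independent of $\tau$, and put
\[
Z_h=\log|\zeta(1/2+\ii\tau+\ii h+\ii\upsilon/\log T)|.
\]
The laws of $\tau$ and $\tau+\upsilon/\log T$ differ by $\OO(1/T)$ in total variation. We may therefore define $\NN_\zeta$ using the $Z_h$.

Fix an integer $j\ge1$, and a constant $\rho$ that is large in terms of $j$. We take $T$ large in terms of $\rho$. Implied constants may depend on $j$ and $m$, but depend on $\rho$ only where indicated. Define
\[
r_\ell=2^{-\ell}r,\qquad \log T_\ell=e^{-r_\ell}\log T,\qquad B_\ell=e^{r_\ell/100},\qquad 0\le\ell\le L,
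\]
where $L$ is the last index with $r_L\ge\rho$. Let $\mathcal P_\ell$ be the set of primes in $(T_{\ell-1},T_\ell]$, with $T_{-1}=1$. Then $r_L<2\rho$, $B_\ell=B_{\ell+1}^2$ and
\[
K\le B_0\le(\log T)^{1/400},\qquad\sum_{i\le\ell}\frac1{B_i}\le\frac2{B_\ell}\le1,\qquad\sum_{p\in\mathcal P_\ell}\frac1p\le B_\ell.
\]
For each layer, let
\[
P_\ell(s)=\prod_{p\in\mathcal P_\ell}\Big(1-\frac{\omega_p}{p^s}\Big)^{-1},\qquad
S_\ell(s)=\re\sum_{p\in\mathcal P_\ell}\Big(\frac{\omega_p}{p^s}+\frac{\omega_p^2}{2p^{2s}}\Big),\qquad
Y_{\ell,h}=S_\ell(\tfrac12+\ii h).
\]
The terms of $Y_{\ell,h}$ are centered and bounded by $2/\sqrt p$. By Hoeffding's inequality,
\begin{equation}\label{eqn: hoeffding}
\EE[e^{aY_{\ell,h}}]\le\exp\Big(2a^2\sum_{p\in\mathcal P_\ell}\frac1p\Big),\qquad\PM(|Y_{\ell,h}|>x)\le2e^{-x^2/(8B_\ell)}.
\end{equation}

Let $J\subset\HH$ have $j$ elements. We follow the first layer at every shift, and the other layers only on $J$. Thus $I_0=\HH$ and $I_\ell=J$ for $\ell\ge1$, so that $|I_\ell|\le B_\ell$. We write $Y_\ell=(Y_{\ell,h})_{h\in I_\ell}$.

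These vectors are now rounded at random. Fix $\varphi:\R\to[0,1]$ supported in $[-1,1]$, with
\[
\sum_{n\in\Z}\varphi(x-n)=1,\qquad\varphi(x)=\int\widehat\varphi(\xi)e^{\ii\xi x}\rd\xi,\qquad\widehat\varphi(\xi)\ll e^{-\sqrt{|\xi|}}.
\]
One may convolve the indicator of $[-\frac12,\frac12]$ with a suitable Gevrey density. For $n\in\Z^{I_\ell}$, put
\[
f_{\ell,n}=\prod_{h\in I_\ell}\varphi(B_\ell Y_{\ell,h}-n_h),\qquad\pi_\ell(n)=\EE[f_{\ell,n}].
\]
Given $\tau$, or given $\omega$ in the model, choose \emph{labels} $N_0,\dots,N_L$ independently of each other and of $\upsilon$, with $N_\ell=n$ having probability $f_{\ell,n}$. Each coordinate of $N_\ell/B_\ell$ is within $1/B_\ell$ of that of $Y_\ell$. Note that $N_0$ depends on neither $J$ nor $\rho$.

Call $n$ \emph{good} for layer $\ell$ if $\pi_\ell(n)\ge e^{-B_\ell^3}$, and \emph{bad} otherwise. By \eqref{eqn: hoeffding}, $\PM(|Y_{\ell,h}|>3B_\ell^2)<e^{-B_\ell^3}$. Hence a good label has all $|n_h|\le4B_\ell^3$. At most $e^{B_\ell^2}$ labels satisfy this bound, so
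\begin{equation}\label{eqn: bad model}
\PM(N_\ell\text{ bad})\le B_\ell e^{-B_\ell^3}+e^{B_\ell^2-B_\ell^3}\le\tfrac12e^{-B_\ell^2}.
\end{equation}
A \emph{good word} is a sequence $\bn=(n_0,\dots,n_\ell)$ of good labels. Its weight and its height at $h\in J$ are
\[
\pi(\bn)=\prod_{i\le\ell}\pi_i(n_i),\qquad y_h=\sum_{i\le\ell}\frac{n_{i,h}}{B_i}.
\]
We have $|y_h|\le8B_0^2$, so $e^{|y_h|}=T^{\oo(1)}$. Write $[\bn]$ for the event $\{N_i=n_i\text{ for all }i\le\ell\}$.

The first proposition contains all that we need to know about zeta.

\begin{prop}\label{prop: transfer}
We have $\PP(N_0\text{ bad})\ll e^{-B_0^2}$. For a good word $\bn=(n_0,\dots,n_\ell)$, $h\in J$ and $w>0$,
\begin{align}
\PP([\bn])&=\pi(\bn)(1+\OO(1/B_\ell)),\label{eqn: a}\\
\PP([\bn],\ N_{\ell+1}\text{ bad})&\ll\pi(\bn)e^{-B_{\ell+1}^2}&&\text{if }\ell<L,\label{eqn: b}\\
\PP([\bn],\ Z_h>y_h+w)&\ll\pi(\bn)e^{r_\ell-2w},\label{eqn: c}\\
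\PP([\bn],\ Z_h<y_h-w)&\ll\pi(\bn)(1/B_L+C_\rho/w)&&\text{if }\ell=L.\label{eqn: d}
\end{align}
\end{prop}

The second says that, given $N_0$, the exceedances look independent.

\begin{prop}\label{prop: independence}
Fix $j\ge1$. Uniformly in good $n_0$, in $J\subset\HH$ with $|J|=j$, and in $v\in(-\infty,V]^J$,
\[
\PP\Big(Z_h>\frac{n_{0,h}}{B_0}+v_h\text{ for all }h\in J\ \Big|\ N_0=n_0\Big)=(1+\oo(1))\prod_{h\in J}\Psi(v_h).
\]
\end{prop}

The third concerns only the model. Let $(\gamma_h)_{h\in\HH}$ be independent centered Gaussians of variance $r/2$. For $y\in\R^\HH$, define
\[
\FF(y)=\PM\big(\#\{h:y_h+\gamma_h>u_h\}\ge m\big)+K^{-2}.
\]
Let $G^{(0)}\in\R^\HH$ be the part of \eqref{eqn: G} with $p\le T_0$.

\begin{prop}\label{prop: smooth}
For $a=1,2,3$ and all $x,y\in\R^\HH$,
\begin{equation}\label{eqn: derivatives}
\sum_{h_1,\dots,h_a}|\partial_{h_1}\cdots\partial_{h_a}\FF(y)|\ll\kappa^a\FF(y),\qquad\FF(y+x)\le e^{C\kappa\max_h|x_h|}\FF(y).
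\end{equation}
Moreover, $\EE[\FF(Y_0)]=(1+\OO(\kappa^2))\,\EE[\FF(G^{(0)})]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Condition on $N_0=n_0$ with $n_0$ good. Put $y=n_0/B_0$ and $v_h=\min(u_h-y_h,V)$. By Proposition~\ref{prop: independence}, Lemma~\ref{lem: bonferroni} applies to the events $\{Z_h>y_h+v_h\}$, with $p_h=\Psi(v_h)$. Truncating the thresholds at $V$ changes the number of exceedances with probability $\ll K\Psi(V)\le K^{-8}$, both for the $Z_h$ and for the $y_h+\gamma_h$. Hence
\[
\PP(\NN_\zeta\ge m\mid N_0=n_0)+K^{-2}=(1+\oo(1))\FF(n_0/B_0).
\]
We average over $n_0$ using \eqref{eqn: a}. The bad labels have mass $\oo(K^{-2})$ under both $\PP$ and $\PM$. By Proposition~\ref{prop: smooth},
\[
\PP(\NN_\zeta\ge m)+K^{-2}\sim\EE[\FF(N_0/B_0)]\sim\EE[\FF(Y_0)]\sim\EE[\FF(G^{(0)})].
\]
The vector $G-G^{(0)}$ is independent of $G^{(0)}$. By \eqref{eqn: primes far}, its covariance matrix differs from $\frac r2{\rm Id}$ by $\OO(1)$ in each entry. We condition on $G^{(0)}$ and repeat the first step, with Lemma~\ref{lem: gaussian} in place of Proposition~\ref{prop: independence}. This gives $\PM(\NN_G\ge m)+K^{-2}\sim\EE[\FF(G^{(0)})]$, and the theorem follows.
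\end{proof}

\subsection{Proof of Proposition \ref{prop: transfer}}

The degree of a monomial $\prod_p\omega_p^{a_p}$, with $a_p\in\Z$, is $\sum_p|a_p|$. Put $D_\ell=2\lceil B_\ell^{30}\rceil$. Since
\[
\sum_{\ell\le L}4D_\ell\log T_\ell\le16\log T\sum_{\ell\le L}B_\ell^{-70}\le\tfrac1{100}\log T,
\]
a polynomial of degree at most $4D_\ell$ in each layer $\ell$ is \emph{short} in the sense of Appendix~\ref{app: moments}. We need three lemmas about a single layer. In them we omit the index $\ell$ from $B,D,I,P,S,Y$, and write $f=f_{\ell,n}$ and $\pi=\pi_\ell(n)$.

\begin{lem}\label{lem: sandwich}
There are real polynomials $f^\pm$ in $(\omega_p,\overline{\omega_p})_{p\in\mathcal P_\ell}$, of degree at most $2D$, such that $f^-\le f\le f^+$ everywhere and $\|f^+-f^-\|_2\le e^{-B^5}$.
\end{lem}

\begin{proof}
By Fourier inversion,
\[
f=\int_{\R^I}\Big(\prod_{h\in I}\widehat\varphi(\xi_h)\Big)e^{-\ii\xi\cdot n}e^{\ii B\xi\cdot Y}\rd\xi.
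\]
The product has $L^1$ norm at most $C^B$, and the region $\max_h|\xi_h|>B^{12}$ contributes at most $e^{-B^6/2}$. On the remaining region, $|B\xi\cdot Y|\le B^{14}\max_h|Y_h|$. There we replace $e^{\ii B\xi\cdot Y}$ by its Taylor polynomial of degree $D-1$. Let $q$ be the real part of the resulting integral. As $D$ is even,
\[
|f-q|\le\mathcal E:=e^{-B^6/2}+C^B\frac{B^{14D}}{D!}\sum_{h\in I}Y_h^D.
\]
Take $f^\pm=q\pm\mathcal E$. By \eqref{eqn: hoeffding}, $\|Y_h\|_{2D}\ll\sqrt{BD}$. Since $\sqrt D\ge B^{15}$, we get
\[
\|\mathcal E\|_2\le e^{-B^6/2}+BC^B(CB^{-1/2})^D\le\tfrac12e^{-B^5}.\qedhere
\]
\end{proof}

For $h\in I$, write $s_z=\frac12+\ii h+z/\log T$.

\begin{lem}\label{lem: euler}
Let $n$ be good, $y=n_h/B$, $a=\pm2$ and $|z|\le R$, with $R$ fixed. Then
\[
\EE[f^+|P(s_z)|^a]\le\pi e^{ay}\exp\Big(\frac{C_R}B+C\sum_{p\in\mathcal P_\ell}p^{-6/5}\Big).
\]
\end{lem}

\begin{proof}
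For large $T$ we have $\re s_z\ge2/5$, so $\log|P(s_z)|=S(s_z)+\OO(\sum_{p\in\mathcal P_\ell}p^{-6/5})$. It suffices to bound $\EE[f^+e^{a(S(s_z)-y)}]$ by $\pi e^{C_R/B}$.

By the Cauchy--Schwarz and Hoeffding inequalities, $f^+-f$ contributes at most
\[
\exp(-B^5+C_RB+8B^2)\ll_R\pi/B.
\]
On the support of $f$ we have $|Y_h-y|\le1/B$. The difference $U=S(s_z)-Y_h$ is a sum of independent centered terms of size $\ll_Rp^{-1/2}\log p/\log T$. The squares of these bounds sum to $\ll_R(\log T_\ell/\log T)^2=B^{-200}$. H\"older's inequality with exponent $q=B^4$ gives
\[
\EE[fe^{aU}]\le\pi^{1-1/q}\,\EE[e^{qaU}]^{1/q}\le\pi\exp(B^{-1}+C_RB^{-196}),
\]
where we used $\pi\ge e^{-B^3}$.
\end{proof}

\begin{lem}\label{lem: mollifier}
Let $\re s\ge1/2$. Let $M=M_\ell=\sum\mu(k)\omega(k)k^{-s}$, summed over the products $k$ of at most $D$ primes of $\mathcal P_\ell$. Then each of
\[
P(s)M-1,\qquad|P(s)M|^2-1,\qquad|M|^2-|P(s)|^{-2}
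\]
has $L^2$ norm at most $e^{-B^5}$.
\end{lem}

\begin{proof}
Let $A(x)=\prod_{p\in\mathcal P_\ell}(1-x\omega_pp^{-s})$. By independence, $\|P(s)\|_8\le e^{CB}$ and $\|A(x)\|_8\le e^{CB}$ for $|x|\le2$. The difference $P(s)^{-1}-M$ is the sum of the coefficients of $x^i$ in $A$ over $i>D$. Cauchy's formula on $|x|=2$ gives $\|P(s)^{-1}-M\|_8\le2^{-D}e^{CB}$. The claims follow from H\"older's inequality.
\end{proof}

We now fix a good word $\bn=(n_0,\dots,n_\ell)$, and write $f_i=f_{i,n_i}$ and $F=\prod_{i\le\ell}f_i^+$. The conditional probability of $[\bn]$ given $\tau$ and $\upsilon$ is $\prod_if_i\le F$. In the model, expectations factor over the layers.

\medskip
\noindent\emph{Proof of \eqref{eqn: a}.}
As $0\le f_i\le f_i^+$, telescoping gives
\[
F-\sum_{i\le\ell}(f_i^+-f_i^-)\prod_{i'\ne i}f_{i'}^+\le\prod_{i\le\ell}f_i\le F.
\]
Both $F$ and the terms of the sum are nonnegative short polynomials, so \eqref{eqn: mv0} applies to each. The claim follows because $\EE[f_i^+-f_i^-]\le\pi_i(n_i)/B_i$.

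\medskip
\noindent\emph{Proof of \eqref{eqn: b}.}
Given $\tau$, the probability that $N_{\ell+1}$ is bad is at most
\[
b=1-\sum_{n\text{ good}}f^-_{\ell+1,n}.
\]
This is a nonnegative polynomial. By \eqref{eqn: bad model} and Lemma~\ref{lem: sandwich}, $\EE[b]\le e^{-B_{\ell+1}^2}$. Now apply \eqref{eqn: mv0} to $Fb$. The same argument with $F=1$ bounds $\PP(N_0\text{ bad})$.

\medskip
\noindent\emph{Proof of \eqref{eqn: c}.}
Multiply the bounds of Lemma~\ref{lem: euler} over the layers, and insert the result in \eqref{eqn: mv2} with $X=T_\ell$. For $\re z\ge0$ and $|z|\le R$, this gives
\begin{equation}\label{eqn: conditional second}
\E[|\zeta(s_z+\ii\tau)|^2F]\ll_R\pi(\bn)e^{r_\ell+2y_h}.
\end{equation}
The error term of \eqref{eqn: mv2} is absorbed since $e^{|y_h|}=T^{\oo(1)}$. Take $z=\ii\upsilon$ and $R=1$, and use Markov's inequality.

\medskip
\noindent\emph{Proof of \eqref{eqn: d}.}
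Here $\ell=L$. Let $R=e^{4\rho}$ and $s=s_R$, and write $P=\prod_{i\le L}P_i(s)$ and $M=\prod_{i\le L}M_i$. Since $(\re s-\frac12)\log T_L\ge e^{2\rho}$,
\[
\prod_{p>T_L}(1-p^{-2\re s})^{-1}=1+\OO(e^{-2\rho})=1+\OO(1/B_L).
\]
We have $\|f_i^+\|_2\le2$. Lemmas~\ref{lem: sandwich} and~\ref{lem: mollifier} thus show that $\EE[F]$, $\EE[FPM]$ and $\EE[F|PM|^2]$ all equal $\pi(\bn)(1+\OO(1/B_L))$. Lemma~\ref{lem: mollifier}, Lemma~\ref{lem: euler} with $a=-2$, and \eqref{eqn: mv0} give
\begin{equation}\label{eqn: M}
\E[F|M|^2]\ll\EE[F|M|^2]\ll_\rho\pi(\bn)e^{-2y_h}.
\end{equation}
Let $\mathcal A=\{|\zeta(s+\ii\tau)M-1|\le1/2\}$. By \eqref{eqn: mv1},
\begin{equation}\label{eqn: A}
\PP([\bn]\cap\mathcal A^c)\le4\,\E[|\zeta(s+\ii\tau)M-1|^2F]\ll\pi(\bn)/B_L.
\end{equation}

It remains to return to the critical line. The function $g(z)=e^{-y_h}\zeta(s_z+\ii\tau)$ is holomorphic near the half-disc $\Omega=\{\re z\ge0,\ |z|\le2R\}$. On $\mathcal A$,
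\[
\log^-|g(R)|\le\log^+(2|M|e^{y_h})\le1+|M|^2e^{2y_h}.
\]
The harmonic measure of $\Omega$ seen from $R$ has a density that is bounded above on $\partial\Omega$ and bounded below on the segment $[0,\ii]$, by positive constants depending only on $\rho$. Since $\log|g|$ is subharmonic and $\log^+|g|\le|g|^2$,
\[
\int_0^1\log^-|g(\ii x)|\,\rd x\ll_\rho\log^-|g(R)|+\int_{\partial\Omega}|g(z)|^2|\rd z|.
\]
The left side is the mean of $(y_h-Z_h)^+$ over $\upsilon$. By \eqref{eqn: conditional second} and \eqref{eqn: M},
\[
\E\big[\mathbf 1_{[\bn]\cap\mathcal A}\,(y_h-Z_h)^+\big]\ll_\rho\pi(\bn).
\]
Markov's inequality and \eqref{eqn: A} give \eqref{eqn: d}.\qed

\subsection{Proof of Proposition \ref{prop: independence}}

Let $W_\ell=Y_1+\dots+Y_\ell\in\R^J$, with $W_0=0$. We first study these vectors in the model. For $\ell<L$, Mertens' theorem and \eqref{eqn: primes far} show that $W_L-W_\ell$ has covariance matrix $\frac12(r_\ell-r_L){\rm Id}+\OO(1)$, where $r_\ell-r_L\ge\rho$. By \eqref{eqn: bentkus}, its law agrees with the corresponding Gaussian law on convex sets up to $\OO(T_0^{-1/2})$. This error is negligible compared with $\Psi(2V)^j\ge e^{-jr}$. Lemma~\ref{lem: gaussian} therefore gives
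\begin{equation}\label{eqn: model tail}
\PM(W_L>v')=(1+\oo(1))\prod_{h\in J}\Psi(v'_h),\qquad v'\le2V.
\end{equation}
Also $\PM(W_L-W_\ell>0)\ge2^{-j-1}$ for $\ell<L$, as $\rho$ is large. By independence,
\begin{equation}\label{eqn: model partial}
\PM(W_\ell>v')\ll\PM(W_L>v'),\qquad0\le\ell\le L.
\end{equation}

Put $Q=\pi_0(n_0)\prod_{h\in J}\Psi(v_h)$ and
\[
E=\{N_0=n_0\}\cap\{Z_h>n_{0,h}/B_0+v_h\text{ for all }h\in J\}.
\]
In view of \eqref{eqn: a}, we must show that $\PP(E)\sim Q$. Let $\mathcal W_\ell$ be the set of good words $(n_0,\dots,n_\ell)$ with the given first label. The \emph{deficit} of such a word is
\[
d=d(\bn)=\max_{h\in J}\Big(\frac{n_{0,h}}{B_0}+v_h-y_h\Big).
\]
In the model, if $d\le w$ then $[\bn]$ implies $W_\ell>v-w-2$. By \eqref{eqn: lipschitz}, \eqref{eqn: model tail} and \eqref{eqn: model partial}, the words of $\mathcal W_\ell$ with $d\le w$ have total weight $\ll Qe^{C\kappa w}$, for every $w\ge0$. Put $w_0=\kappa^{-1/2}$, so that $w_0\to\infty$, $\kappa w_0\to0$ and $w_0=\oo(V)$. Summing over unit ranges of $d$, we find
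\begin{equation}\label{eqn: deficits}
\sum_{\bn\in\mathcal W_\ell}\pi(\bn)e^{-d^+}\ll Q,\qquad\sum_{\bn\in\mathcal W_L,\ d>w_0}\pi(\bn)e^{-d}=\oo(Q).
\end{equation}

\medskip
\noindent\emph{Upper bound.}
On $E\cap[\bn]$ we have $Z_h>y_h+d$ at a shift $h$ where the deficit is attained. For $\ell<L$, we use \eqref{eqn: b} if $d\le0$, and the geometric mean of \eqref{eqn: b} and \eqref{eqn: c} if $d>0$. As $r_\ell=200\log B_{\ell+1}$, this gives
\begin{equation}\label{eqn: stopped}
\PP(E,\ [\bn],\ N_{\ell+1}\text{ bad})\ll\pi(\bn)e^{-B_{\ell+1}-d^+}.
\end{equation}
By \eqref{eqn: deficits}, the part of $E$ on which some label is bad has probability $\ll Q/B_L$.

Now consider $\bn\in\mathcal W_L$. The words with $d>w_0$ contribute $\oo(Q)$, by \eqref{eqn: c} and \eqref{eqn: deficits}. By \eqref{eqn: a}, \eqref{eqn: model tail} and \eqref{eqn: lipschitz}, the others contribute at most
\[
(1+\OO(1/B_L))\,\pi_0(n_0)\,\PM(W_L>v-w_0-2)=(1+\OO(1/B_L)+\oo(1))\,Q.
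\]

\medskip
\noindent\emph{Lower bound.}
Let $\bn\in\mathcal W_L$ have $d<-w_0$. On $[\bn]$, the event $E$ holds unless $Z_h<y_h-w_0$ for some $h\in J$. By \eqref{eqn: a} and \eqref{eqn: d},
\[
\PP(E\cap[\bn])\ge(1-\OO(1/B_L)-\oo(1))\,\pi(\bn).
\]
The total weight of these words is at least
\[
\pi_0(n_0)\,\PM(W_L>v+w_0+2)-\PM(N_0=n_0,\ W_L>v+2,\ \text{some label is bad}).
\]
The first term is $(1+\oo(1))Q$. In the second, let $N_{\ell+1}$ be the first bad label, and let $\bn\in\mathcal W_\ell$ be the word before it. Then $W_{L,h}-W_{\ell,h}>d$ at a shift where the deficit of $\bn$ is attained. By independence, \eqref{eqn: bad model}, and \eqref{eqn: hoeffding} with $a=2$, this word contributes at most
\[
\pi(\bn)\min\big(e^{-B_{\ell+1}^2},\,e^{8(r_\ell+1)-2d}\big).
\]
This is bounded as in \eqref{eqn: stopped}, so the second term is $\ll Q/B_L$.

We have shown that $\limsup_{T\to\infty}\sup|\PP(E)/Q-1|\ll e^{-\rho/100}$, the supremum being over $\HH,J,n_0,v$. The left side does not depend on $\rho$, so it is zero.\qed

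\subsection{Proof of Proposition \ref{prop: smooth}}

For $a=1,2,3$ and all real $v$,
\begin{equation}\label{eqn: psi derivatives}
|\Psi^{(a)}(v)|\ll r^{-a/2}(1+|v|/\sqrt r)^{a-1}e^{-v^2/r}\ll\kappa^a(\Psi(v)+K^{-9}).
\end{equation}
Indeed, for $v\le0$ we have $\Psi(v)\ge1/2$ and $r^{-1/2}\le\kappa$. For $0\le v\le V$ we have $\Psi(v)\asymp e^{-v^2/r}/(1+v/\sqrt r)$. For $v\ge V$ the middle expression is decreasing.

Let $p_h=\Psi(u_h-y_h)$. Let $\NN$ count the $h$ with $y_h+\gamma_h>u_h$, and let $\NN_A$ count those outside a set $A\subset\HH$. As a function of the $p_h$, $\FF$ is affine in each variable. Its mixed derivative in the variables $p_h$, $h\in A$, for nonempty $A$, is
\[
\sum_{A'\subset A}(-1)^{|A|-|A'|}\PM(\NN_A+|A'|\ge m).
\]
This has modulus at most $2^{|A|}\PM(m-|A|\le\NN_A<m)$. By \eqref{eqn: psi derivatives}, the sum in \eqref{eqn: derivatives} is
\[
\ll\kappa^a\sum_{b=1}^a\sum_{|A|=b}\PM(m-b\le\NN_A<m)\prod_{h\in A}(p_h+K^{-9}).
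\]
The terms containing a factor $K^{-9}$ add up to $\OO(K^{-6})$. For the others,
\[
\sum_{|A|=b}\PM(m-b\le\NN_A<m)\prod_{h\in A}p_h=\EE\Big[\binom{\NN}{b}\mathbf 1(m\le\NN<m+b)\Big]\ll\PM(\NN\ge m).
\]
This proves the first bound in \eqref{eqn: derivatives}. The second follows by integrating the gradient of $\log\FF$ along a segment.

Write $Y_0=\sum_{p\le T_0}\xi_p$ and $G^{(0)}=\sum_{p\le T_0}\eta_p$, grouping the terms by prime. The vectors $\xi_p$ and $\eta_p$ are centered, and their covariances differ by $\OO(p^{-2})$ in each entry. Their coordinates are bounded by $2/\sqrt p$ and $|g_p|/\sqrt p$ respectively. Taylor's formula and \eqref{eqn: derivatives} give, for every $y$,
\[
\EE[\FF(y+\xi_p)]-\EE[\FF(y+\eta_p)]\ll(\kappa^2p^{-2}+\kappa^3p^{-3/2})\FF(y),\qquad\EE[\FF(y+\eta_p)]\gg\FF(y).
\]
Replacing $\xi_p$ by $\eta_p$ therefore multiplies the expectation of $\FF$ by $1+\OO(\kappa^2p^{-3/2})$. The product of these factors is $1+\OO(\kappa^2)$.\qed

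\section{Proofs of Corollaries}

\subsection{Proof of Corollary \ref{cor: grid}}

Theorem~\ref{thm: main}, with $K=nt$, $r=t/4$ and $m=1$, reduces the claim to the variables $G_{i/n}$. Their variance is $t/2+\OO(1)$. After division by the standard deviation, the threshold is
\[
a=(1+\OO(1/t))\Big(\sqrt{2\log n}+\frac{x-\frac12\log(4\pi\log n)}{\sqrt{2\log n}}\Big).
\]
Let $\Phi$ be the standard normal distribution function. Since $a^2=\oo(t)$, we have $n(1-\Phi(a))\to e^{-x}$. Hence $\Phi(a)^n\to e^{-e^{-x}}$ and $e^{-a^2}\ll n^{-2}\log n$.

By \eqref{eqn: primes near}, the correlation of $G_{i/n}$ and $G_{(i+k)/n}$ is $\varrho_k\ll\log(2n/k)/t=\oo(1)$. The normal comparison lemma \cite[Section 4.2]{llr83} shows that the Gaussian probability differs from $\Phi(a)^n$ by
\[
\ll n\sum_{1\le k<n}|\varrho_k|\,e^{-a^2/(1+|\varrho_k|)}
\ll\frac{\log n}{t}\cdot\frac1n\sum_{1\le k<n}\Big(\frac{2n}k\Big)^{\oo(1)}\log\frac{2n}k=\oo(1).
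\]
This proves the corollary.\qed

\subsection{Proof of Corollary \ref{cor: cantor}}

If the digits of two points of $\mathcal C_n$ first differ at place $i$, their distance is within a factor $2$ of $e^{-(i-1)t/n}$. In particular it is at least $e^{t/n}/(2\log T)$. Take $r=t/(2n)$, $K=2^nt$ and $m=1$. Then $\log K=\oo(r)$, because $n=\oo(\sqrt t)$. The proof of Theorem~\ref{thm: main} gives
\[
\PP(\NN_\zeta\ge1)=\EE[\FF(G^{(0)})]+\oo(1).
\]

Consider the binary branching random walk with $n$ generations and centered Gaussian steps of variance $t/(2n)=r$, its leaves being indexed by $\mathcal C_n$. By \eqref{eqn: primes near}, its covariance differs from that of $G$ by $\OO(1)$ in each entry. Splitting each last step into two independent halves, we write the walk as $\Gamma+\gamma$, with $\gamma$ as in the definition of $\FF$. The covariances of $\Gamma$ and $G^{(0)}$ then also differ by $\OO(1)$. Take these two vectors independent, and put
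\[
\phi(\lambda)=\EE\big[\FF\big(\sqrt\lambda\,\Gamma+\sqrt{1-\lambda}\,G^{(0)}\big)\big].
\]
Gaussian integration by parts and \eqref{eqn: derivatives} give $\phi'\ll\kappa^2\phi$. Thus $\phi(1)=\phi(0)+\oo(1)$. So the distribution functions of the maximum of $\log|\zeta|$ and of the maximum of the walk differ by $\oo(1)$.

Finally, let $M_n$ be the maximum of the walk with steps of variance one. A\"id\'ekon's theorem \cite{aid13} states that $\PM(M_n\le\beta n-\frac3{2\beta}\log n+x)\to\EE[\exp(-c\mathcal Ze^{-\beta x})]$ for some $c>0$. Scaling by $\sqrt{t/(2n)}$ completes the proof.\qed

\section{Relation to the Conjectures at Scale $\log\log T$}\label{sect: relation}

Estimates \eqref{eqn: c} and \eqref{eqn: d} control the size of the remainder $Z_h-y_h$ left after the last layer, but they do not identify its law. This is enough here, because moving the thresholds by a bounded amount changes the relevant probabilities by a factor $1+\OO(\kappa)$, and $\kappa\to0$. If $K$ is a fixed power of $\log T$, then $\kappa$ stays away from zero, and the law of the remainder should enter the leading constant. That law involves the zeros at the scale of their mean spacing. It is the expected source of the random matrix factor in the conjectures of \cite{rad11} and \cite{fhk12}, and the present argument does not determine it.

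\appendix
\section{Appendix}

\subsection{Moments of Dirichlet Polynomials}\label{app: moments}

A polynomial $F=\sum_{(a,b)=1}c_{a,b}\,\omega(a)\overline{\omega(b)}$ is \emph{short} if $c_{a,b}=0$ whenever $ab>T^{1/100}$. As $|c_{a,b}|\le\|F\|_1$, we then have $\sum|c_{a,b}|\le T^{1/50}\|F\|_1$.

We use a weak form of the classical twisted second moment; see \cite{sel46}, \cite[Lemma 4]{radsou17} and \cite{bch85}. Uniformly for $\frac12\le\sigma\le\frac34$ and coprime $a,b$ with $ab\le U^{1/50}$,
\begin{equation}\label{eqn: selberg}
\int_U^{2U}|\zeta(\sigma+\ii v)|^2\Big(\frac ba\Big)^{\ii v}\rd v
=\int_U^{2U}\Big(\frac{\zeta(2\sigma)}{(ab)^\sigma}+\Big(\frac v{2\pi}\Big)^{1-2\sigma}\frac{\zeta(2-2\sigma)}{(ab)^{1-\sigma}}\Big)\rd v+\OO\big(U^{3/5}(ab)^2\big).
\end{equation}
At $\sigma=1/2$ the main term is read as a limit.

\begin{lem}\label{lem: mean values}
Let $F\ge0$ be short and involve only primes $p\le X$, where $2\le X\le T$. Then
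\begin{equation}\label{eqn: mv0}
\E[F]=(1+\OO(T^{-1/4}))\,\EE[F].
\end{equation}
Let $P(s)=\prod_{p\le X}(1-\omega_pp^{-s})^{-1}$, let $h\in[0,T]$, and put $s_z=\frac12+\ii h+z/\log T$. For fixed $R\ge1$, $|z|\le R$ and $\re z\ge0$,
\begin{equation}\label{eqn: mv2}
\E[|\zeta(s_z+\ii\tau)|^2F]\ll_R\frac{\log T}{\log X}\max_{|z'|\le3R}\EE[|P(s_{z'})|^2F]+T^{-1/4}\EE[F].
\end{equation}
Suppose also that $\re z>0$, and that $M$ is a polynomial in the same primes with $FM$ and $F|M|^2$ short. Put $\lambda=\prod_{p>X}(1-p^{-2\re s_z})^{-1}$. For $T$ large in terms of $R$, with an absolute implied constant,
\begin{equation}\label{eqn: mv1}
\begin{split}
\E[|\zeta(s_z+\ii\tau)M-1|^2F]\ll{}&\EE\big[\big(\lambda|P(s_z)M|^2-2\re(P(s_z)M)+1\big)F\big]\\
&+T^{-1/4}\EE[(1+|M|^2)F].
\end{split}
\end{equation}
\end{lem}

\begin{proof}
For $a\ne b$ we have $\E[(b/a)^{\ii\tau}]\ll ab/T$. This gives \eqref{eqn: mv0}.

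Write $s_z=\frac12+\alpha+\ii\theta$ and substitute $v=\tau+\theta$. The integrands in \eqref{eqn: mv2} and \eqref{eqn: mv1} are nonnegative. We may thus extend the range of $v$ to $[T/2,4T]$, and treat the three intervals $[U,2U]$ with $U=T/2,T,2T$. Define
\[
\Pi(w)=\prod_{p\le X}\frac{1-p^{-1-2w}}{(1-\omega_pp^{-1/2-w-\ii\theta})(1-\overline{\omega_p}p^{-1/2-w+\ii\theta})}.
\]
For small real $w$ this is a product of Poisson kernels. It is therefore positive, and for coprime $a,b$ composed of primes $p\le X$,
\[
\EE[\Pi(w)\omega(a)\overline{\omega(b)}]=(ab)^{-1/2-w}(a/b)^{\ii\theta}.
\]
By \eqref{eqn: selberg}, the mean of $|\zeta|^2F$ over $[U,2U]$ is, up to $\OO(T^{-1/4}\EE[F])$, the mean of
\begin{equation}\label{eqn: kernel}
\zeta(1+2\alpha)\,\EE[\Pi(\alpha)F]+(v/2\pi)^{-2\alpha}\zeta(1-2\alpha)\,\EE[\Pi(-\alpha)F].
\end{equation}
This equals $(v/2\pi)^{-\alpha}(k(\alpha)-k(-\alpha))/(2\alpha)$, where
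\[
k(w)=2w\,\zeta(1+2w)(v/2\pi)^w\,\EE[\Pi(w)F]
\]
is holomorphic for $|w|<1/2$. By Cauchy's estimate, \eqref{eqn: kernel} is $\ll\log T\cdot\max|k(w)|$, the maximum being over $|w|=2R/\log T$. On this circle, Mertens' theorem gives
\[
|\Pi(w)|\ll_R\frac{|P(\frac12+w+\ii\theta)|^2+|P(\frac12+\overline w+\ii\theta)|^2}{\log X}.
\]
This proves \eqref{eqn: mv2}.

For \eqref{eqn: mv1}, expand the square. Apply \eqref{eqn: kernel} with $F|M|^2$ in place of $F$. Its first term is $\lambda\,\EE[|P(s_z)M|^2F]$, and its second is nonpositive since $\zeta(1-2\alpha)<0$. For the cross term, use $\zeta(\sigma+\ii v)=\sum_{n\le4T}n^{-\sigma-\ii v}+\OO(T^{-1/2})$ \cite[Theorem 4.11]{tit86}. For coprime $a,b$ with $ab\le T^{1/100}$, termwise integration gives
\[
\frac1U\int_U^{2U}\zeta(\sigma+\ii v)\Big(\frac ba\Big)^{\ii v}\rd v=\frac{\mathbf 1(a=1)}{b^\sigma}+\OO(bT^{-1/2}).
\]
Hence the mean of $\zeta MF$ is $\EE[P(s_z)MF]+\OO(T^{-1/4}\|MF\|_1)$. The mean of $F$ is evaluated as in \eqref{eqn: mv0}.
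\end{proof}

\subsection{Estimates for the Random Model}

Two standard estimates for sums over primes give the covariances. By the prime number theorem,
\begin{equation}\label{eqn: primes near}
\sum_{p\le T}\frac{\cos(\theta\log p)}p=\log\min(|\theta|^{-1},\log T)+\OO(1),\qquad|\theta|\le2.
\end{equation}
For $\exp((\log T)^{3/4})\le x\le T$ and $|\theta|\le T$, the Vinogradov--Korobov zero-free region gives
\[
\sum_{p\le x}p^{-\ii\theta}\log p=\frac{x^{1-\ii\theta}}{1-\ii\theta}+\OO\Big(\frac x{(\log x)^2}\Big).
\]
Since $r\le t/4$, this applies for $x\ge T_0$. Partial summation yields
\begin{equation}\label{eqn: primes far}
\sum_{x<p\le x'}\frac{\cos(\theta\log p)}p\ll1,\qquad T_0\le x<x'\le T,\quad\frac{e^r}{\log T}\le|\theta|\le T.
\end{equation}

We also use the multivariate Berry--Esseen theorem \cite{ben05}. Let $\xi_i$ be independent centered vectors in $\R^j$ whose sum has covariance matrix at least ${\rm Id}$. If $W$ is the centered Gaussian vector with that covariance, then for all convex sets $A$,
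\begin{equation}\label{eqn: bentkus}
\PM\Big(\sum_i\xi_i\in A\Big)-\PM(W\in A)\ll_j\sum_i\EE|\xi_i|^3.
\end{equation}

\begin{lem}\label{lem: gaussian}
Fix $j$, and let $W$ be a centered Gaussian vector in $\R^j$ with covariance matrix $\frac r2{\rm Id}+\OO(1)$. Then $\PM(W>v)=(1+\oo(1))\prod_h\Psi(v_h)$, uniformly for $v\le2V$.
\end{lem}

\begin{proof}
For a suitable constant $C_0$, write $W=W'+W''$ with independent Gaussian summands. Here $W'$ has independent coordinates of variance $r/2-C_0$, and $W''$ has bounded covariance. The tail function $\Psi_1$ of a coordinate of $W'$ also satisfies \eqref{eqn: lipschitz}, so
\[
e^{-C\kappa|W''|}\mathbf 1(|W''|\le V)\le\prod_h\frac{\Psi_1(v_h-W''_h)}{\Psi_1(v_h)}\le e^{C\kappa|W''|}.
\]
Taking expectations gives $\PM(W>v)\sim\prod_h\Psi_1(v_h)$. The same holds when the covariance is exactly $\frac r2{\rm Id}$, which proves the claim.
\end{proof}

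\begin{lem}\label{lem: bonferroni}
For each $T$, let $(A_h)$ be a finite family of events and let $p_h\in(0,1]$. Suppose that for each fixed $j$,
\[
\PP\Big(\bigcap_{h\in J}A_h\Big)=(1+\oo(1))\prod_{h\in J}p_h\qquad\text{uniformly for }|J|=j.
\]
Let $\NN$ count the $A_h$ that occur, and let $\NN'$ be the corresponding count for independent events of probabilities $p_h$. Then $\PP(\NN\ge m)=(1+\oo(1))\PP(\NN'\ge m)$ for each fixed $m\ge1$.
\end{lem}

\begin{proof}
Put $\Lambda=\sum_hp_h$ and $e_j=\E\binom{\NN'}j$. By hypothesis, $\E\binom\NN j=(1+\oo(1))e_j$. Also $e_j\le e_m\Lambda^{j-m}/(j-m)!$ for $j\ge m$. By Bonferroni's inequalities, truncating
\[
\PP(\NN\ge m)=\sum_{j\ge m}(-1)^{j-m}\binom{j-1}{m-1}\E\binom\NN j
\]
makes an error no larger than the first omitted term. The same is true for $\NN'$.

Suppose first that $\Lambda\le\Lambda_0$, with $\Lambda_0$ fixed. Truncating at a large fixed index shows that the two probabilities differ by $\oo(e_m)$. Now $\binom{\NN'}m^2$ is a fixed linear combination of the $\binom{\NN'}j$ with $m\le j\le2m$, so its mean is $\ll_{\Lambda_0}e_m$. The Cauchy--Schwarz inequality gives $\PP(\NN'\ge m)\gg_{\Lambda_0}e_m$, and the claim follows in this case.

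If $\Lambda>\Lambda_0$, choose a subfamily for which the $p_h$ have sum in $[\Lambda_0-1,\Lambda_0]$. By the first case and Chebyshev's inequality, both probabilities are at least $1-\OO(1/\Lambda_0)-\oo(1)$. Now let $\Lambda_0\to\infty$.
\end{proof}

\end{document}
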